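\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cc}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathsf V}
\newcommand{\X}{\mathsf X}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1.}}

\title[The Boltzmann equation with hard potentials and bounded data]{Local well-posedness for the Boltzmann equation with hard potentials and bounded measurable data}
\author{Claude}
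\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large solutions of the inhomogeneous non-cutoff Boltzmann equation for all $\gamma\ge0$ and $0<s<1$. Every non-negative measurable datum bounded by a multiple of $\jp v^{-m}$, $m>5+\gamma$, generates a local weak solution. Neither regularity nor a lower bound on the density is needed. For large $m$ we prove uniqueness in three situations: the datum has no vacuum, but may be discontinuous; the datum is in a weighted $H^4$ space, but may have vacuum; or $s$ is below an absolute constant and the datum is arbitrary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Boltzmann equation has global renormalized solutions for large data \cite{DL,AV}, but they are too weak to support a uniqueness theory. The conditional regularity theory of Imbert and Silvestre \cite{IS} concerns bounded solutions with polynomial decay in velocity, and it calls for a local Cauchy theory in that class. For soft potentials, Henderson, Snelson and Tarfulea \cite{HST} constructed solutions from bounded measurable data. They proved uniqueness for H\"older continuous data without vacuum. For hard potentials, Li, Li and Xu \cite{LLX} obtained existence and uniqueness for data with three space derivatives and with density bounded from below. We show that, for bounded data, existence requires neither regularity nor absence of vacuum. Uniqueness requires only one of the two, and neither if the angular singularity is mild enough.

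The Cauchy problem reads
\begin{equation}\label{eq}
Yf:=\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad f|_{t=0}=f_{in}\ge0,\qquad (x,v)\in\T^3\times\R^3,
\end{equation}
where
\[
Q(g,h)=\int_{\R^3\times\mathbb S^2}B(v-v_*,\sigma)\,(g_*'h'-g_*h)\,d\sigma\,dv_*,\qquad
v',\,v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
As usual $h'=h(v')$, $g_*=g(v_*)$ and $g'_*=g(v'_*)$. Let $\theta$ be the angle between $v-v_*$ and $\sigma$. The kernel is supported in $0<\theta\le\pi/2$, and there
\begin{equation}\label{kern}
B=|v-v_*|^\gamma b(\cos\theta),\qquad \sin\theta\,b(\cos\theta)\approx\theta^{-1-2s},\qquad \gamma\ge0,\quad 0<s<1 .
\end{equation}
The function $b$ is only assumed measurable.

\subsection{Notations and Main Result}
We write $\jp v=(1+|v|^2)^{1/2}$, $\norm h_{L^p_l}=\norm{\jp v^lh}_{L^p}$ and $\norm h_{H^a_l}=\norm{\jp{D_v}^a\jp v^lh}_{L^2_v}$. Sobolev spaces refer to the velocity variable unless another variable is indicated, and $(\cdot,\cdot)$ is the $L^2$ pairing. The Fourier variables of $(x,v)$ are $(\xi,\eta)$. The exponents $k$ and $\ell=k+\gamma+2$ are fixed in Subsection \ref{ss:par}.

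\begin{definition}
Let $m>5+\gamma$. A \emph{weak solution} on $[0,T]$ is a non-negative $f\in L^\infty([0,T];L^\infty_m(\T^3\times\R^3))$ which satisfies \eqref{eq} against test functions in $C_c^\infty([0,T)\times\T^3\times\R^3)$. The collision term is understood through
\[
(Q(g,h),\psi)=\iint g_*h\int B\,(\psi'-\psi)\,d\sigma\,dv\,dv_* .
\]
We always take the representative that is weakly continuous in time. The \emph{energy class} $\mathscr E_T$ consists of the weak solutions that lie in $L^2([0,T]\times\T^3;H^s_\ell)$.
\end{definition}

Absence of vacuum is expressed as in \cite{HST}:
\begin{itemize}
\item[$\boldsymbol{(NV)}$] for each $x_0\in\T^3$ there are $v_0\in\R^3$ and $r,\delta_0>0$ such that $f_{in}\ge\delta_0$ almost everywhere on $B_r(x_0)\times B_r(v_0)$.
\end{itemize}
For continuous $f_{in}$ this just says that $\int f_{in}(x,v)\,dv>0$ for every $x$.

\begin{theorem}\label{main}
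Assume \eqref{kern}. There are a number $m_*$ depending only on $B$ and an absolute constant $s_0>0$ with the following properties. Let $0\le f_{in}\in L^\infty_m(\T^3\times\R^3)$.
\begin{enumerate}
\item[(i)] If $m>5+\gamma$, then \eqref{eq} has a weak solution $f$ on $[0,T]$, where $T=c/\norm{f_{in}}_{L^\infty_m}$ and $c=c(B,m)>0$. It satisfies $\norm{f(t)}_{L^\infty_m}\le3\norm{f_{in}}_{L^\infty_m}$.
\item[(ii)] Let $m\ge m_*$, and assume one of the following:
\[
\text{\rm(a)}\ \ f_{in}\text{ satisfies }\boldsymbol{(NV)};\qquad\qquad
\text{\rm(b)}\ \ \jp v^kf_{in}\in H^4(\T^3\times\R^3).
\]
Then, for some $T_1\in(0,T]$, the solution in {\rm(i)} belongs to $\mathscr E_{T_1}$ and is the only solution in $\mathscr E_{T_1}$ with datum $f_{in}$.
\item[(iii)] If $m\ge m_*$ and $s\le s_0$, then any two weak solutions with datum $f_{in}$ coincide on their common interval of existence.
\end{enumerate}
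\end{theorem}

\begin{remark}
The theorem of \cite{LLX} assumes that $f_{in}$ lies in a heavily weighted $H^3_xL^2_v$ space and that $\int f_{in}\,dv\ge m_0>0$. Parts (i) and (ii)(a) use no derivative or modulus of continuity of the datum. Parts (i) and (ii)(b) allow vacuum, for instance data supported in a small ball. Part (iii) needs no hypothesis besides boundedness and decay, either on the datum or on the solutions. The classes of data are not nested, because \cite{LLX} allows functions that are unbounded in $v$.
\end{remark}

\begin{remark}
One would like (iii) to hold for every $s\in(0,1)$ and every $m>5+\gamma$. We do not prove this. Our value of $s_0$ is very small, and $m_*$ is large and not computed. For $s>s_0$, uniqueness remains open when the datum is rough and also has vacuum. The exponent $5+\gamma$ is where the leading coefficient in Lemma \ref{lem:pt} changes sign, but we do not claim that it is necessary for existence.
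\end{remark}

\subsection{Related works}
Local solutions for large smooth data with Gaussian decay go back to \cite{AMUXY}. For soft potentials, polynomial decay was treated in \cite{MY,HST20,HW}, and bounded measurable data in \cite{HST}. For hard potentials, He and Jiang \cite{HJ} and Li, Li and Xu \cite{LLX} consider regular data whose density is bounded below. The results of \cite{Ch,ST} for the Landau equation with hard potentials require exponential or stretched exponential decay.

Pointwise polynomial bounds were propagated in \cite{IMS} under hydrodynamic assumptions. Golding, Henderson and Silvestre \cite{GHS} removed these assumptions. They proved an a priori bound in $L^\infty_m$ for $m$ sufficiently large, depending on the angular kernel, and for $m>5+\gamma$ in the Landau case. They also suggested that it could be used in the local theory for hard potentials. Our Lemma \ref{lem:pt} is an estimate of this kind, with the threshold $5+\gamma$ for the Boltzmann operator. Part (i) carries out their suggestion.

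The uniqueness results for large rough solutions that we know of all assume some continuity in $x$ and some ellipticity. Besides \cite{HST}, Deng and Sakamoto \cite{DS} treat soft potentials when one solution has a Maxwellian lower bound and logarithmic regularity in $L^\infty_x$. Alonso, Gualdani and Sun \cite{AGS} treat continuous solutions of Landau-type models. Wang \cite{Wang} treats uniformly continuous solutions of the Landau equation with soft potentials, by duality. The idea of measuring the first argument of $Q$ in a negative Sobolev norm, and then gaining integrability in $x$ by hypoellipticity, appears in \cite{DS}. We combine it with a scale-invariant smoothing estimate and a gain of a power of time. These two estimates replace the continuity assumption.

\subsection{Difficulty and methodology}
The difference $w$ of two solutions satisfies $Yw=Q(g,w)+Q(w,f)$. There are three obstacles to estimating it.

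The first is the loss of $\gamma$ moments. It comes from collisions between a fast and a slow particle. The terms that create and destroy fast particles are proportional to the same local collision frequency. For a large weight their sum therefore has a good sign, however small the density is.

The second is that $Q(w,f)$ contains derivatives of $f$. For bounded data one can only expect $\norm{f(t)}^2_{H^s}\lesssim1/t$, which is not integrable. However, $Q(w,f)$ depends on $w$ only through a norm of negative order, and for short times this norm is smaller than the energy by a power of $t$. The same gain in the first argument makes boundedness a subcritical condition. As a result the rate $1/t$ follows from energy estimates and interpolation, without De Giorgi or Schauder theory.

The third is vacuum, where there is no smoothing. For regular data we use the fact that $Q(g,\cdot)$ is almost symmetric, as in \cite{HW}. For rough data and small $s$, the regularity of velocity averages is enough to give the solution of the dual problem more than $2s$ derivatives.

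\subsection{Proof Scheme for Theorem \ref{main}}
\begin{enumerate}
\item We truncate the kernel and replace the grazing collisions by a constant coefficient operator. The approximate solutions are smooth and uniformly bounded in $L^\infty_m$. Velocity averaging then gives (i).
\item Under $\boldsymbol{(NV)}$ we propagate a lower bound and prove that $\norm{f(t)}_{L^2_xH^M}\le Ct^{-M/2s}$ for a large $M$. Under (b) we propagate the $H^4$ norm.
\item A weighted $L^2$ estimate for the difference of two solutions gives (ii).
\item A uniform regularity estimate for the truncated dual problem gives (iii).
\end{enumerate}

\subsection{Choice of parameters}\label{ss:par}
Put $\cc=\cos\frac\theta2$, $\sn=\sin\frac\theta2$ and $d\beta=2\pi\sin\theta\,b(\cos\theta)\,d\theta$. Let $a_0=\int(\cc^{-3-\gamma}-1)\,d\beta$, which is finite. Since $\beta$ has infinite mass, we can fix $k\ge2\gamma+12$ and $n_0$ such that
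\begin{equation}\label{park}
\int_{\theta\ge1/n_0}(1-\cc^{2k})\,d\beta\ge a_0+3,\qquad 2\int\sn^{k-(3+\gamma)/2}\,d\beta\le1 .
\end{equation}
Next set
\[
\alpha=\tfrac12\min\{s,1-s\},\qquad\kappa=\frac{s+\alpha}{1+2s},\qquad\delta=\frac\alpha{2s+\alpha}.
\]
Since $s/\kappa<1+2s$, there are large integers $N,M$ with
\begin{equation}\label{parM}
\frac s\kappa N<M<(1+2s)N,\qquad(1+\delta)\Big(1-\frac{3s}{\kappa M}\Big)\ge1+\frac\delta2 .
\end{equation}
The proofs of (ii) and (iii) impose finitely many lower bounds on $m$, each depending only on these parameters. We let $m_*$ be the largest, and ``$m$ is large'' means $m\ge m_*$.

\subsection{Organization of the paper and conventions for constants}
Section \ref{s:pre} contains the estimates on the collision operator and Section \ref{s:hyp} those on the transport operator. Section \ref{s:apr} is about the approximate solutions. The theorem is proved in Section \ref{s:main}, and the changes of variables are in Appendix \ref{app}. Constants may depend on $B$, on the exponents, on the bound $K$ of the solutions in $L^\infty_m$, and on lower bounds when these are assumed. They do not depend on the truncation parameter $n$.

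\section{Preliminary Estimates}\label{s:pre}

For $n_0\le n\le\infty$ let $\Phi_n(r)=\min\{r,n\}^\gamma$ and $d\beta_n=\mathbf 1_{\theta\ge1/n}\,d\beta$. Let $Q_n$ be the corresponding collision operator, and
\[
A_nh(v)=\mathrm{p.v.}\int_{|y|<1/n}\frac{h(v+y)-h(v)}{|y|^{3+2s}}\,dy,\qquad A_\infty=0 .
\]
In this section we drop the index $n$ from $Q,B,b,\Phi,\beta$. Note that $\Phi(r)\le\Phi(r/\varrho)\le\varrho^{-\gamma}\Phi(r)$ for $0<\varrho\le1$. For $n<\infty$ we write $Q(g,h)=Q^+(g,h)-\nu[g]h$ for the splitting into gain and loss terms.

For $u\in\R^3$ and $z=v-u$, define
\[
\M^u_{p,q}h(v)=\fint h(u+pz+q|z|\omega)\,d\omega,\qquad\varrho=(p^2+q^2)^{1/2},
\]
where $\omega$ runs over the unit circle orthogonal to $z$. The following formulas are checked in Appendix \ref{app}:
\begin{align}
(\M^u_{p,q})^*&=\varrho^{-3}\M^u_{p/\varrho^2,q/\varrho^2},\qquad\norm{\M^u_{p,q}h}_{L^2}\le\varrho^{-3/2}\norm h_{L^2},\label{adj}\\
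(Q(g,h),\psi)&=\iint g(u)\Big[\int h\,\Phi(|z|)\big(\M^u_{\cc^2,\cc\sn}\psi-\psi\big)\,dv\Big]du\,d\beta,\label{weak}\\
Q(g,h)(v)&=\iint g(u)\big[\cc^{-3}\Phi(|z|/\cc)\,\M^u_{1,\sn/\cc}h(v)-\Phi(|z|)h(v)\big]du\,d\beta,\label{car1}\\
Q^+(g,h)(v)&=\iint h(u)\,\sn^{-3}\Phi(|z|/\sn)\,\M^u_{1,\cc/\sn}g(v)\,du\,d\beta .\label{car2}
\end{align}

We use three standard facts on weighted spaces without comment. First, $\norm h_{H^a_l}^2\approx\sum_\lambda\lambda^{2a}\norm{h_\lambda}_{L^2_l}^2$, where $h_\lambda$, $\lambda=1,2,4,\dots$, are the Littlewood--Paley pieces of $h$. Second, $\norm h_{H^a_l}$ is log-convex in $(a,l)$ up to constants. Third, $\norm{\jp v^l\jp{D_v/\lambda}^ah}_{L^2}\approx\norm{\jp{D_v/\lambda}^a\jp v^lh}_{L^2}$ uniformly in $\lambda\ge1$.

\subsection{Trilinear bounds}
Bounds such as \eqref{tri2} below are classical; see \cite{He}. The point of \eqref{tri1} is the negative order on $g$, as in \cite{DS}. We include the proofs because we need uniformity in $n$.

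\begin{lemma}\label{lem:tri}
Let $l\in\R$, $L_l=2|l|+\gamma+4$ and $2s<a\le2$. Then
\begin{align}
|(Q(g,h),\psi)|&\le C\norm g_{H^{-\alpha}_{L_l}}\norm h_{H^s_{l+\gamma+2}}\norm\psi_{H^s_{-l}},\label{tri1}\\
|(Q(g,h),\psi)|&\le C\norm g_{L^1_{L_l-2}}\min\big\{\norm h_{H^a_{l+\gamma+2}}\norm\psi_{L^2_{-l}},\ \norm h_{L^2_{l+\gamma+2}}\norm\psi_{H^a_{-l}}\big\}.\label{tri2}
\end{align}
\end{lemma}

\begin{proof}
Let $I_\theta(u)$ be the bracket in \eqref{weak}. Consider the segments from $v$ to $v'=v-\sn^2z+\cc\sn|z|\omega$ and from $v$ to $v+(\sn/\cc)|z|\omega$. Their points have the form $u+pz+q|z|\omega$ with $\frac12\le\varrho^2\le2$. For such $(p,q)$ the operator $\M^u_{p,q}$ is uniformly bounded on $L^2$ with any fixed power of $\jp z$ as weight. Passing to weights in $v$ costs a power of $\jp u$, and we obtain
\begin{equation}\label{I0}
|I_\theta(u)|\le C\jp u^{L_l-2}\theta^{i+j}\norm h_{H^i_{l+\gamma+2}}\norm\psi_{H^j_{-l}},\qquad(i,j)=(0,0),\ (0,2),\ (2,0).
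\end{equation}
The second case is Taylor's formula for $\psi$, since $\fint\omega\,d\omega=0$. The third is Taylor's formula for $h$ in the adjoint form \eqref{car1}. Interpolation gives a factor $\theta^a$, which is integrable for $\beta$. This proves \eqref{tri2}.

Now we differentiate in $u$ at fixed $v$. Locally $\omega$ can be parametrized as a smooth function of $z/|z|$ and an angle, so $|\nabla_uv'|\le C\theta$. Moreover $|\Phi'(r)|\le\gamma\Phi(r)/r$ and $|v'-v|=\sn|z|$. Hence
\[
|\nabla_uI_\theta(u)|\le C\jp u^{L_l-2}\,\theta\,\norm h_{L^2_{l+\gamma+2}}\norm\psi_{H^1_{-l}} .
\]
Apply these bounds to the pieces $h_\lambda,\psi_\mu$. Put $\lambda_0=\min\{\lambda,\mu\}$ and $P=\norm{h_\lambda}_{L^2_{l+\gamma+2}}\norm{\psi_\mu}_{L^2_{-l}}$. As a function of $u$, $I_\theta$ has norm at most $CP\min\{1,\theta\lambda_0\}^2$ in $L^2_{-L_l}$, and at most $CP\theta\mu$ in $H^1_{-L_l}$. Since $\alpha<\min\{2s,2-2s\}$,
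\[
\int\norm{I_\theta}_{H^\alpha_{-L_l}}d\beta\le CP\int_0^\infty(\theta\mu)^\alpha\min\{1,\theta\lambda_0\}^{2-2\alpha}\frac{d\theta}{\theta^{1+2s}}
=CP\mu^\alpha\lambda_0^{2s-\alpha}.
\]
The right side is at most $CP\lambda^s\mu^s(\lambda_0/\max\{\lambda,\mu\})^{s-\alpha}$. Schur's test gives \eqref{tri1}.
\end{proof}

\begin{lemma}[Almost symmetry]\label{lem:sym}
Let $W=\jp v^k$ and $s_1=(1+s)/2$. For some $L=L(k,\gamma)$,
\[
|(Q(g,h),W^2\psi)-(Q(g,\psi),W^2h)|\le C\norm g_{L^1_L}\norm h_{H^{s_1}_L}\norm\psi_{L^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{car1} and \eqref{weak}, the difference equals $\iint g(u)\,(E_\theta h,\psi)\,du\,d\beta$, where
\[
E_\theta h=W^2\cc^{-3}\Phi(|z|/\cc)\,\M^u_{1,\sn/\cc}h-\Phi(|z|)\,\M^u_{\cc^2,\cc\sn}(W^2h).
\]
This operator has norm $O(\jp u^L)$ from $L^2_L$ to $L^2$. It can also be written as
\begin{multline*}
E_\theta h=W^2\big(\cc^{-3}\Phi(|z|/\cc)-\Phi\big)\M^u_{1,\sn/\cc}h+W^2\Phi\big(\M^u_{1,\sn/\cc}-\M^u_{\cc^2,\cc\sn}\big)h\\
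-\Phi\fint(W'^2-W^2)(h'-h)\,d\omega-\Phi h\fint(W'^2-W^2)\,d\omega .
\end{multline*}
The two means in the second term are $\M^u_{\varrho\cc,\varrho\sn}$ with $\varrho=1/\cc$ and $\varrho=\cc$, and $1/\cc-\cc=O(\theta^2)$. So each of the four terms has norm $O(\theta^2\jp u^L)$ from $H^1_L$ to $L^2$. Interpolation gives the factor $\theta^{1+s}$ on $H^{s_1}_L$, which is integrable for $\beta$.
\end{proof}

\subsection{Pointwise estimate for the collision operator}

\begin{lemma}\label{lem:pt}
Let $m>5+\gamma$, $U=\jp v^{-m}$ and $n<\infty$. There is $C_0=C_0(B,m)$ such that
\begin{align}
Q^+(f,f)-\nu[f]U&\le C_0U&&\text{if }0\le f\le U,\label{pt1}\\
Q(g,U)&\le C_0U&&\text{if }0\le g\le\jp v^{-\gamma}U.\label{pt2}
\end{align}
\end{lemma}

\begin{proof}
Fix $v$ and a small $\eps>0$. Let $S=\{u:\jp u\le\eps\jp v\}$, which may be empty. Put $f_1=f\mathbf 1_S$, $f_2=f-f_1$ and $\tilde U=\min\{U,\eps^{-m}U(v)\}$. Then $f_2\le\tilde U\le U$ and $\tilde U(v)=U(v)$. Therefore, at the point $v$,
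\begin{equation}\label{split}
Q^+(f,f)-\nu[f]U\le Q(f_2,\tilde U)+\big[Q(f_1,U)+Q^+(U,f_1)\big].
\end{equation}

\step{Step 1 (Fast partners)}
For all $y\in\R^3$ we have $\tilde U(v+y)\le U(v)+\nabla U(v)\cdot y+C_\eps U(v)|y|^2$. For $|y|\le1$ this is Taylor's formula, and for $|y|>1$ it follows from $\tilde U\le\eps^{-m}U(v)$. Outside $S$ we have $|z|\le C_\eps\jp u$. So \eqref{car1} gives
\[
Q(f_2,\tilde U)(v)\le C_\eps U(v)\int\theta^2d\beta\int\jp u^{\gamma+2-m}du\le C_\eps U(v).
\]

\step{Step 2 (Slow partners)}
Let $u\in S$ and $\varsigma>0$. Since $v\cdot\omega=u\cdot\omega$,
\[
\jp{v+\varsigma|z|\omega}^2=\jp v^2+\varsigma^2|z|^2+2\varsigma|z|\,u\cdot\omega=\jp v^2(1+\varsigma^2)(1+e).
\]
Here $|e|\le C\eps\min\{1,\varsigma\}$ and $|\fint e\,d\omega|\le C\eps\min\{1,\varsigma^2\}$. Hence
\begin{equation}\label{MU}
\M^u_{1,\varsigma}U(v)=U(v)(1+\varsigma^2)^{-m/2}\big(1+O(\eps\min\{1,\varsigma^2\})\big).
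\end{equation}
We insert this in \eqref{car1} and \eqref{car2}, and put $p=m-3-\gamma>2$. The bracket in \eqref{split} is at most
\[
U(v)\int f_1(u)\Phi(|z|)\,du\int\big(\cc^p+\sn^p-1+C\eps\theta^2\big)\,d\beta .
\]
Now $1-\cc^p-\sn^p\ge\sn^2(1-\sn^{p-2})\ge(1-2^{1-p/2})\sn^2$. So the bracket is non-positive for small $\eps$, and \eqref{pt1} follows.

For \eqref{pt2}, split $g$ in the same way. We have
\[
Q(g,U)\le Q(g_2,\tilde U)+Q(g_1,U)+Q^+(g,U\mathbf 1_S).
\]
The first two terms were estimated above. By \eqref{car2}, and \eqref{MU} with exponent $m+\gamma$, the last is at most $C\jp v^\gamma\jp v^{-m-\gamma}\int\sn^{m-3}d\beta$.
\end{proof}

\subsection{$L^2$-estimates for the collision operator}
The next two lemmas are related to the weighted estimates of \cite{AMSY,LLX}. We keep the factors $\Phi*g$ and $\Phi*f$ intact, so that they can cancel in vacuum regions. It is enough to prove both lemmas for $n<\infty$ and smooth $w$. By Lemma \ref{lem:tri} they then extend to $n=\infty$ for functions with $s$ derivatives and $\gamma+2$ additional weights.

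\begin{lemma}[Coercivity]\label{lem:coe}
Let $0\le g\le K\jp v^{-m}$ with $m$ large. Let $W=\jp v^l$ with $l\in\{k,\ell\}$. Then
\begin{align}
(Q(g,w)+A_nw,w)&\le-c\norm w_{H^s}^2+C\norm w_{L^2_{\gamma/2}}^2,\label{coe0}\\
(Q(g,w)+A_nw,W^2w)&\le-c\norm{Ww}_{H^s}^2-\int(\Phi*g)W^2w^2\,dv+C\norm{Ww}_{L^2}^2 .\label{coe1}
\end{align}
In general $c=0$, and then $A_n$ may be omitted. If $g\ge\delta_0$ on $B_r(v_0)$, then $c>0$, and the constants depend on $\delta_0$, $r$ and a bound for $|v_0|$.
\end{lemma}

\begin{proof}
We allow $l=0$ as well, and start from the identity
\begin{equation}\label{alg}
2w(W'^2w'-W^2w)=-W'^2(w'-w)^2+w^2(W'^2-W^2)+\big((Ww)'^2-(Ww)^2\big).
\end{equation}

\step{Step 1 (The last two terms)}
Integrate \eqref{alg} against $Bg_*$. By \eqref{adj}, the last term contributes at most $a_0\int(\Phi*g)W^2w^2$. This is the cancellation lemma of \cite{ADVW}. The middle term vanishes if $l=0$. For $l\ge k$ we use
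\[
\jp{v'}^2=\cc^2\jp v^2+\sn^2\jp{v_*}^2+2\cc\sn|z|\,v\cdot\omega,\qquad|z||v\cdot\omega|\le|v||v_*| .
\]
Taylor's formula gives $\fint W'^2d\omega\le\cc^{2l}W^2+C\sn^2\jp{v_*}^2(\jp v+\jp{v_*})^{2l-2}$. By Young's inequality and \eqref{park},
\[
\int b\,(W'^2-W^2)\,d\sigma\le-(a_0+2)W^2+C\jp{v_*}^{2l}.
\]
The last term here contributes at most $C\norm w^2_{L^2_{\gamma/2}}$. For $A_n$ we use \eqref{alg} with $v'=v+y$, together with $|A_nW^2|\le CW^2$. This proves both estimates with $-\mathcal D/2$ in place of the $H^s$ term, where
\[
\mathcal D=\iiint Bg_*W'^2(w'-w)^2+\iint_{|y|<1/n}W(v+y)^2\,\frac{(w(v+y)-w(v))^2}{|y|^{3+2s}} .
\]

\step{Step 2 (The dissipation)}
We follow \cite{ADVW}. Suppose that $g\ge\delta_0$ on $B_r(v_0)$, and let $v_\pm=v_0\pm\frac r2e_1$. Choose a smooth partition of unity $\chi_++\chi_-=1$ such that $\chi_\pm=0$ on $B_{r/4}(v_\pm)$ and $\nabla\chi_\pm$ has compact support. Let $G$ be the indicator function of $B_{r/8}(v_\pm)$, and put $h=\chi_\pm Ww$.

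Let $v_*$ be in the support of $G$. If $\chi_\pm'\ne0$, then $|v-v_*|\ge|v'-v_*|\ge r/8$, so $\Phi$ is bounded below. Also $|(\chi_\pm W)'-\chi_\pm W|\le C\theta W$. Therefore
\[
\iiint b\,G_*(h'-h)^2-2(A_nh,h)\le C\mathcal D+C\norm{Ww}^2_{L^2}.
\]
By \cite[Section 5]{ADVW}, for any non-negative $b$ and $G$,
\[
\iiint b\,G_*(h'-h)^2\gtrsim\int|\hat h(\eta)|^2\int b\Big(\frac\eta{|\eta|}\cdot\sigma\Big)\big(\hat G(0)-|\hat G(\eta^-)|\big)\,d\sigma\,d\eta,\qquad\eta^-=\frac{\eta-|\eta|\sigma}2 .
\]
Here $|\eta^-|=\sn|\eta|$ and $\hat G(0)-|\hat G(\eta^-)|\gtrsim\min\{1,\theta|\eta|\}^2$. The symbol of $-A_n$ is comparable to $\int_0^{1/n}\min\{1,\theta|\eta|\}^2\theta^{-1-2s}d\theta$, so it supplies the missing angles. The sum of the two symbols is at least $c|\eta|^{2s}-C$. Adding the estimates for the two signs gives $\norm{Ww}^2_{H^s}\le C\mathcal D+C\norm{Ww}_{L^2}^2$.
\end{proof}

\begin{lemma}\label{lem:com}
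Let $0\le f\le K\jp v^{-m}$ with $m$ large, $W=\jp v^k$ and $\psi=Ww$. Then
\[
(Q(w,f),W^2w)\le\int(\Phi*f)\psi^2\,dv+C\norm\psi_{L^2}^2+|\mathcal T|,
\]
where $\mathcal T$ satisfies, for $2s<a\le2$, each of the bounds
\begin{align}
|\mathcal T|&\le C\norm w_{H^{-\alpha}_{\gamma+6}}\norm f_{H^s_\ell}\norm\psi_{H^s},\label{T1}\\
|\mathcal T|&\le C\norm f_{H^2_\ell}\norm\psi_{L^2}^2,\label{T2}\\
|\mathcal T|&\le C\norm\psi_{L^2}\norm\psi_{H^a_{-k/4}}.\label{T3}
\end{align}
\end{lemma}

\begin{proof}
Let $R=W'-W-\nabla W\cdot(v'-v)$. We have $(v_j'-v_j)\psi'=((v_j\psi)'-v_j\psi)-v_j(\psi'-\psi)$. Hence
\[
(Q(w,f),W\psi)=\mathcal T+\iiint Bw_*fR\,\psi',
\]
\[
\mathcal T=\big(Q(w,(W-v\cdot\nabla W)f),\psi\big)+\sum_j\big(Q(w,f\partial_jW),v_j\psi\big).
\]
Lemma \ref{lem:tri} with $l=0$ and $l=1$ gives \eqref{T1} and \eqref{T2}. With $l=k/4+1$, for which $L_l\le k$, it gives \eqref{T3}.

We claim that
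\[
|R|\le2\sn^k\jp{v_*}^k+C\theta^2\jp{v_*}^2\jp v^k .
\]
Let $J$ be a large constant depending on $k$. If $\sn|v_*|\le J\jp v$, then $|v'-v|\le(J+1)\jp v$, and Taylor's formula gives the second term. Otherwise $\jp{v'}\le(1+2/J)\sn|v_*|$, and estimating the three terms of $R$ separately gives the first.

The second term contributes at most $C\norm w_{L^1_{\gamma+2}}\norm f_{L^2_{k+\gamma}}\norm\psi_{L^2}\le C\norm\psi^2_{L^2}$. For the first, fix $v$. As a function of $v_*$, the mean of $|\psi'|$ is $\M^v_{\sn^2,\cc\sn}|\psi|$. By the Cauchy--Schwarz inequality and \eqref{adj},
\[
\int\Phi(|v-v_*|)\,|\psi_*|\,\M^v_{\sn^2,\cc\sn}|\psi|(v_*)\,dv_*\le\sn^{-(3+\gamma)/2}\int\Phi(|v-v_*|)\psi_*^2\,dv_* .
\]
By \eqref{park}, this term contributes at most $\int(\Phi*f)\psi^2$.
\end{proof}

\section{Hypoelliptic estimates}\label{s:hyp}

The first lemma is a version of the classical averaging and hypoelliptic estimates; compare \cite{Bou,JV}.

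\begin{lemma}\label{lem:hyp}
Let $a,a'\ge0$ and $0\le\alpha'<\frac12$. On $(-\infty,\tau)\times\T^3\times\R^3$,
\[
\norm{\jp{D_x}^{\frac{a+\alpha'}{1+a+a'}}\jp{D_v}^{-\alpha'}u}_{L^2}\le C\norm{\jp{D_v}^au}_{L^2}+C\norm{\jp{D_v}^{-a'}Yu}_{L^2}.
\]
The constant does not depend on $\tau$ or on the size of the torus.
\end{lemma}

\begin{proof}
Let $G=Yu$. Fix $\xi$, and put $R=|\xi|^{1/(1+a+a')}$ and
\[
\mathcal N^2=\iint\big(\jp\eta^{2a}|\hat u|^2+\jp\eta^{-2a'}|\hat G|^2\big)\,d\eta\,dt .
\]
We may assume that $R\ge2$. For $\varsigma>0$,
\begin{equation}\label{char}
\hat u(t,\eta)=\hat u(t-\varsigma,\eta+\varsigma\xi)+\int_0^\varsigma\hat G(t-\varsigma',\eta+\varsigma'\xi)\,d\varsigma' .
\end{equation}
Let $1\le\varrho\le R/2$. We square \eqref{char}, average over $R\le\varsigma|\xi|\le2R$, and integrate over $t<\tau$ and $|\eta|\le\varrho$. For a given $\eta'$, the set of $\varsigma$ with $|\eta'-\varsigma\xi|\le\varrho$ has measure at most $2\varrho/|\xi|$. Thus
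\[
\iint_{|\eta|\le\varrho}|\hat u|^2\le C\frac\varrho R\iint_{|\eta|\ge R/2}|\hat u|^2+C\frac{\varrho R}{|\xi|^2}\iint_{|\eta|\le3R}|\hat G|^2\le C\varrho R^{-1-2a}\mathcal N^2 .
\]
Multiply by $\varrho^{-2\alpha'}$, sum over dyadic $\varrho$, and estimate the region $|\eta|\ge R/4$ directly. The result is $\iint\jp\eta^{-2\alpha'}|\hat u|^2\le CR^{-2a-2\alpha'}\mathcal N^2$.
\end{proof}

On a bounded time interval the estimate holds with a constant depending on its length. This follows from a partition of unity in $t$ and the symmetry $(t,x)\mapsto(-t,-x)$.

\begin{lemma}[Gain of a power of time]\label{lem:time}
Let $0<\tau\le1$ and $u|_{t=0}=0$. Put $\mathcal N^2=\int_0^\tau(\norm u^2_{L^2_xH^s}+\norm{Yu}^2_{L^2_xH^{-s}})\,dt$. Then
\[
\int_0^\tau\norm{\jp{D_x}^{3s/M}u}^2_{L^2_xH^{-\alpha}}\,dt\le C\tau^{1+\delta/2}\mathcal N^2 .
\]
\end{lemma}

\begin{proof}
Extend $u$ by zero to $t<0$. Lemma \ref{lem:hyp} gives
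\begin{equation}\label{kap}
\int_0^\tau\norm{\jp{D_x}^\kappa u}^2_{L^2_xH^{-\alpha}}\,dt\le C\mathcal N^2 .
\end{equation}
Let $\varrho^{2s}=\tau^{\delta-1}$, so that $\varrho^{-2s-2\alpha}=\tau^{1+\delta}$ and $\varrho/\tau\ge\varrho^{1+2s}$. We split $\int_0^\tau\norm u^2_{L^2_xH^{-\alpha}}dt$ into three frequency regions. The region $|\eta|\ge\varrho$ contributes at most $\varrho^{-2s-2\alpha}\mathcal N^2$. By \eqref{kap}, the region $|\xi|\ge\varrho/\tau$ contributes at most $C\varrho^{-2s-2\alpha}\mathcal N^2$. In the remaining region we use \eqref{char} with $\varsigma=t$. Only frequencies $|\eta|\le2\varrho$ of $Yu$ occur, so the contribution is at most $C\tau^2\varrho^{2s}\mathcal N^2$. Each of the three bounds is $C\tau^{1+\delta}\mathcal N^2$. We conclude by interpolating with \eqref{kap} and using \eqref{parM}.
\end{proof}

We also need the usual energy identities. If $u\in L^2_{t,x}H^s_1$, $Yu\in L^2_{t,x}H^{-s}$ and $u(0)\in L^2$, then $u\in C_tL^2_{x,v}$ and
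\begin{equation}\label{chain}
\tfrac{d}{dt}\norm u_{L^2}^2=2(Yu,u),\qquad\tfrac d{dt}\norm{u_+}_{L^2}^2=2(Yu,u_+).
\end{equation}
To see this, mollify in $x$, which commutes with $Y$. The mollified function has $\partial_tu\in L^2_{t,x}H^{-s}$, and the identities are then classical. They pass to the limit because $u\mapsto u_+$ is bounded on $H^s$.

\section{A priori estimates}\label{s:apr}

Let $f^n_{in}$ be the mollification of $f_{in}$ in $(x,v)$ at scale $1/n$. We consider
\begin{equation}\label{app-eq}
Yf^n=Q_n(f^n,f^n)+A_nf^n,\qquad f^n|_{t=0}=f^n_{in}.
\end{equation}

\begin{proposition}[Upper bound]\label{prop:up}
Let $m>5+\gamma$, $K=3\norm{f_{in}}_{L^\infty_m}$ and $T=(8C_0\norm{f_{in}}_{L^\infty_m})^{-1}$. For large $n$, problem \eqref{app-eq} has a solution on $[0,T]$ with $0\le f^n\le K\jp v^{-m}$. All its derivatives in $(x,v)$ belong to $L^\infty([0,T];L^\infty_m)$.
\end{proposition}

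\begin{proof}
Let $U=\jp v^{-m}$. The semigroup $S_t$ generated by $-v\cdot\nabla_x+A_n$ preserves positivity. Since $A_nU\le\eps_nU$ with $\eps_n\to0$, we have $S_tU\le e^{\eps_nt}U$. Let $a(t)$ solve
\[
a'=\eps_na+C_0a^2,\qquad a(0)=\norm{f^n_{in}}_{L^\infty_m}.
\]
Then $a\le K$ on $[0,T]$ for large $n$. Choose a constant $\bar\nu\ge\nu_n[KU]$. If $0\le f\le a(t)U$, then \eqref{pt1} gives
\[
0\le Q_n(f,f)+\bar\nu f\le Q_n^+(f,f)+(\bar\nu-\nu_n[f])\,aU\le(C_0a^2+\bar\nu a)U .
\]
Consequently the closed set $\{0\le f\le a(t)U\}$ is invariant under the map
\[
f\mapsto e^{-\bar\nu t}S_tf^n_{in}+\int_0^te^{-\bar\nu(t-t')}S_{t-t'}\big(Q_n(f,f)+\bar\nu f\big)\,dt' .
\]
By \eqref{pt1} with $f=U$, the bilinear map $Q_n$ is bounded on $L^\infty_m$, with a norm depending on $n$. So an iterate of the above map is a contraction. Finally, $\nabla_x$ and $\nabla_v+t\nabla_x$ commute with $Y-A_n$ and obey the Leibniz rule for $Q_n$. Difference quotients and Gronwall's lemma give the regularity.
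\end{proof}

In the rest of this section $m$ is large. The barrier in the next proof is of the type used in \cite{HST}.

\begin{proposition}[Lower bound]\label{prop:low}
Assume $\boldsymbol{(NV)}$. Let $f\le K\jp v^{-m}$ be either $f^n$ with $n$ large or a solution in $\mathscr E_T$. There are $T_1,\delta_1>0$ and finitely many $(x_i,v_i,r_i)$, depending only on $f_{in}$, $K$ and $T$, such that the balls $B_{r_i}(x_i)$ cover $\T^3$ and
\[
f(t)\ge\delta_1\quad\text{on }B_{r_i}(x_i)\times B_{r_i}(v_i),\qquad0\le t\le T_1 .
\]
\end{proposition}

\begin{proof}
Take $x_0,v_0,r,\delta_0$ from $\boldsymbol{(NV)}$, with $r$ small. Let $0\le\varphi\le\delta_0$ be smooth, supported in $B_{r/2}(x_0)\times B_{r/2}(v_0)$, and equal to $\delta_0$ on the product of the balls of radius $r/4$. Let $0\le\chi\in C_c^\infty(\R^3)$ equal $1$ on $B_r(v_0)$. Put
\[
\underline f=\varphi(x-tv,v)-Jt\chi(v),\qquad u=\underline f-f,\qquad\mathcal L=Q_n(f,\cdot)+A_n,
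\]
with $n=\infty$ in the second case. Then $u(0)\le0$ and $Yu=\mathcal Lu-J\chi-\mathcal L\underline f$.

On $\{u>0\}$ we have $v\in B_r(v_0)$, so $\chi=1$. There, \eqref{car1} gives $|\mathcal L\underline f|\le C_1(1+Jt)$. Take $J=2C_1$ and $t\le1/J$. Then $(Yu,u_+)\le(\mathcal Lu,u_+)$. Write $u=u_+-u_-$. Since $u_+u_-=0$, only gain terms appear in $(\mathcal Lu_-,u_+)$, so this quantity is non-negative. For $n=\infty$ the same follows by passing to the limit. By \eqref{chain}, \eqref{coe0} and the bounded support of $u_+$,
\[
\tfrac d{dt}\norm{u_+}_{L^2}^2\le2(\mathcal Lu_+,u_+)\le C\norm{u_+}^2_{L^2}.
\]
Hence $f\ge\underline f$. It follows that $f\ge\delta_0/2$ on $B_{r/8}(x_0)\times B_{r/8}(v_0)$ for small $t$. We conclude by compactness of $\T^3$.
\end{proof}

\begin{proposition}[Scale-invariant smoothing]\label{prop:sm}
Assume $\boldsymbol{(NV)}$, and let $T_1\le\min\{1,T\}$ be as above. Uniformly in $n$,
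\begin{equation}\label{smooth}
\int_0^{T_1}\norm{f^n}^2_{L^2_xH^s_\ell}\,dt\le C,\qquad\norm{f^n(\tau)}_{L^2_xH^M}\le C\tau^{-M/2s}\quad(0<\tau\le T_1).
\end{equation}
\end{proposition}

\begin{proof}
Write $f=f^n$. By Proposition \ref{prop:low}, Lemma \ref{lem:coe} holds with $c>0$ for $g=f(t,x,\cdot)$. The first bound follows from \eqref{coe1} with $l=\ell$ and $w=f$. We turn to the second.

\step{Step 1 (Scaled norms)}
Fix $\tau$, and put
\[
\lambda=\tau^{-1/2s},\qquad\mu=\lambda/\tau,\qquad\V=\jp{D_v/\lambda},\qquad\X=\jp{D_x/\mu}.
\]
For $t_1\in[\tau/2,\tau)$ let $\norm\cdot_p$ be the norm of $L^p([t_1,\tau]\times\T^3,\,\tau^{-1}dt\,dx;\,L^2_v)$. The underlying measure has bounded mass. Define the finite quantity
\[
\Gamma(t_1)=1+\norm{\X^N\V^sf}_2+\norm{\V^{M+s}f}_2+\norm{\jp v^{-\gamma-2}\X^{N+\kappa}\V^{-\alpha}f}_2 .
\]
In the variables $(t/\tau,\mu x,\lambda v)$, Lemma \ref{lem:hyp} says that, if $u$ vanishes for $t\le t_1$,
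\begin{equation}\label{schyp}
\norm{\X^\kappa\V^{-\alpha}u}_2\le C\norm{\V^su}_2+C\tau\norm{\V^{-s}Yu}_2 .
\end{equation}
We have $\jp{\eta/\lambda}\le\jp\eta\le\lambda\jp{\eta/\lambda}$ and $\tau\lambda^{2s}=1$. So \eqref{tri1}, with $l=0$ and with $l=-\gamma-2$, gives at each $(t,x)$
\begin{gather}
\tau\norm{\V^{-s}Q_n(g,h)}_{L^2}\le C\norm{\V^{-\alpha}g}_{L^2_{\gamma+4}}\norm{\V^sh}_{L^2_{\gamma+2}},\label{sc1}\\
\tau\norm{\V^{-s}\jp v^{-\gamma-2}(Q_n(f,h)+A_nh)}_{L^2}\le C\norm{\V^sh}_{L^2}.\label{sc2}
\end{gather}

\step{Step 2 (Interpolation with the upper bound)}
For $\Xi,\Lambda\ge1$ let
\[
\mathfrak m=\max\{\Xi^N\Lambda^s,\ \Lambda^{M+s},\ \Xi^{N+\kappa}\Lambda^{-\alpha}\}.
\]
Say that $(p,a)$ has \emph{order} $\vartheta$ if $\Xi^p\Lambda^a\le\mathfrak m^\vartheta$ for all $\Xi,\Lambda\ge1$. We claim that then, for $\vartheta<\vartheta'<1$, for any fixed $l$, and for $m$ large,
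\begin{equation}\label{GN}
\norm{\jp v^l\X^p\V^af}_{2/\vartheta'}\le C\Gamma(t_1)^{\vartheta'}.
\end{equation}
The same holds if some factors $\X$ or $\V$ are replaced by $\partial_{x_i}/\mu$ or $\partial_{v_i}/\lambda$.

Indeed, let $F$ be the Littlewood--Paley piece of $\X^p\V^af$ on which $\X\approx\Xi$ and $\V\approx\Lambda$. Then $\Xi^{-p}\Lambda^{-a}F$ is the convolution of $f$ with a normalized Schwartz kernel, at a scale at most $1$. Hence
\[
\norm{\jp v^{m-2}F}_\infty\le C\Xi^p\Lambda^a,\qquad\norm{\jp v^{-\gamma-2}F}_2\le C\Xi^p\Lambda^a\,\Gamma(t_1)/\mathfrak m .
\]
H\"older's inequality gives $\norm{\jp v^lF}_{2/\vartheta'}\le C\mathfrak m^{\vartheta-\vartheta'}\Gamma(t_1)^{\vartheta'}$, provided that $(1-\vartheta')(m-2)\ge l+\gamma+2$. This is summable over dyadic $\Xi$ and $\Lambda$, which proves \eqref{GN}.

\step{Step 3 (The source terms)}
Let $Z$ be either a product of $N$ derivatives $\partial_{x_i}/\mu$ or a product of $M$ derivatives $\partial_{v_i}/\lambda$. Then $u=Zf$ solves
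\[
Yu=Q_n(f,u)+A_nu+G+[Y,Z]f .
\]
Here $G$ is a sum of terms $Q_n(Z_1f,Z_2f)$, where $Z_1Z_2=Z$ and $Z_1$ has degree $j\ge1$. By \eqref{sc1}, we need the orders of the following pairs.
\begin{itemize}
\item For $x$-derivatives, $(j,-\alpha)$ has order $\frac j{N+\kappa}$ and $(N-j,s)$ has order $1-\frac{jM}{N(M+s)}$. The sum is less than $1$ because $\kappa M>sN$.
\item For $v$-derivatives, $(0,j-\alpha)$ has order $\frac{j-\alpha}{M+s}$ and $(0,M-j+s)$ has order $\frac{M-j+s}{M+s}$. The sum is $1-\frac\alpha{M+s}$.
\end{itemize}
So \eqref{GN} and H\"older's inequality give $\tau\norm{\V^{-s}G}_2\le C\Gamma(t_1)^\vartheta$. From now on $\vartheta<1$ is a fixed number close enough to $1$.

A geometric mean of the first and third entries of $\mathfrak m$ shows that $\Xi^{N+\kappa_0}\le\mathfrak m$, where $\kappa_0=s/(1+2s)$. Thus $(N,0)$, like $(0,M)$, has order less than $1$, and $\norm{\jp v^{\gamma/2}u}_2\le C\Gamma(t_1)^\vartheta$.

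The commutator occurs only for $v$-derivatives. Since $\tau/\lambda=1/\mu$, Plancherel's theorem gives
\[
\tau|([Y,Z]f,u)|\le C\norm{\X^{1/2}\V^{M-1/2}f}^2_{L^2_{x,v}}.
\]
The pair $(\frac12,M-\frac12)$ has order $\frac1{2(N+\kappa_0)}+\frac{M-1/2}{M+s}$. This is less than $1$ because $M<(1+2s)N$.

\step{Step 4 (Energy and hypoelliptic estimates)}
Let $t_1<t_2<\tau$ and $d=\tau/(t_2-t_1)$. Take a cutoff $\chi(t)$ with $\chi=0$ for $t\le t_1$, $\chi=1$ for $t\ge t_2$, and $\tau|\chi'|\le Cd$. We test the equation for $u$ with $\chi^2u$. We use \eqref{coe0}, Step 3, and the inequality $\norm{\V^su}^2_{L^2}\le\tau\norm u_{H^s}^2+\norm u^2_{L^2}$. This gives
\begin{equation}\label{en}
\norm{u(\tau)}_{L^2_{x,v}}+\norm{\chi\V^su}_2\le Cd\,\Gamma(t_1)^\vartheta .
\end{equation}
For $x$-derivatives we next apply \eqref{schyp} to $\chi\jp v^{-\gamma-2}u$. By \eqref{sc2}, \eqref{en} and Step 3, the right side is at most $Cd\,\Gamma(t_1)^\vartheta$. Summing over $Z$, and using $\norm{\V^sf}_2\le C\Gamma(t_1)^\vartheta$ for the low frequencies, we arrive at
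\[
\Gamma(t_2)\le Cd\,\Gamma(t_1)^\vartheta .
\]

Apply this to the times $\tau(\frac12+2^{-i-2})$, $i\ge0$. The corresponding values satisfy $\Gamma_i\le C2^i\Gamma_{i+1}^\vartheta$, and they are bounded by $\Gamma(\tau/2)<\infty$. Hence $\Gamma(3\tau/4)=\Gamma_0\le C$, independently of $n$ and $\tau$. Now \eqref{en} gives $\norm{\V^Mf(\tau)}_{L^2_{x,v}}\le C$, which implies \eqref{smooth}.
\end{proof}

\begin{proposition}[Propagation of regularity with vacuum]\label{prop:H4}
Let $W=\jp v^k$, and assume that $Wf_{in}\in H^4_{x,v}$. There is $T_1>0$ such that $Wf^n$ is bounded in $L^\infty([0,T_1];H^4_{x,v})$. Consequently $f^n$ is bounded in $L^\infty([0,T_1]\times\T^3;H^2_\ell)$.
\end{proposition}

\begin{proof}
Write $f=f^n$ and $E=1+\sum\norm{Wu}^2_{L^2_{x,v}}$, where $u$ runs over the fourth order derivatives of $f$ in $(x,v)$. We interpolate with the bound in $L^\infty_m$. For $m$ large, each of the finitely many weighted $H^a_{x,v}$ norms with $a<4$ used below is at most $CE^{1/2}$. In particular Sobolev's inequality on $\T^3$ gives $\norm f_{L^\infty_xH^2_\ell}\le CE^{1/2}$.

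We test the equation for $u$ with $W^2u$. The commutator with $Y$ contributes at most $CE$. For the terms $A_nu+Q_n(f,u)+Q_n(u,f)$ we add \eqref{coe1}, with $c=0$, to Lemma \ref{lem:com}, with \eqref{T2}. The integrals containing $\Phi_n*f$ cancel, and the remainder is at most $CE^{3/2}$.

For $Q_n(\partial^jf,\partial^{4-j}f)$ with $j=2,3$, we use \eqref{tri2} with $l=k$ and $2s<a<2$. We place the two factors in $L^\infty_x\times L^2_x$ if $j=2$, and in $L^4_x\times L^4_x$ if $j=3$. Each then carries fewer than four derivatives, so the contribution is at most $CE^{3/2}$.

There remain the terms $Q_n(g,h)$ with $g=\partial f$ and $u=\partial h$, for the same first order derivative $\partial$. Integration by parts in $(x,v)$ gives
\begin{multline*}
2(Q_n(g,h),W^2\partial h)=\big[(Q_n(g,h),W^2\partial h)-(Q_n(g,\partial h),W^2h)\big]\\
-(Q_n(\partial g,h),W^2h)-(Q_n(g,h),h\,\partial W^2).
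\end{multline*}
We apply Lemma \ref{lem:sym} to the bracket and \eqref{tri1} to the other two terms, with $g$ and $\partial g$ in $L^\infty_x$. Since $3+s_1<4$ and $2+\frac32<4$, the bound is again $CE^{3/2}$. Thus $E'\le CE^{3/2}$, which proves the proposition.
\end{proof}

\section{Proof of the main result}\label{s:main}

\subsection{Existence}
Let $m>5+\gamma$. By Proposition \ref{prop:up}, a subsequence of $f^n$ converges weak-$*$ to some $f$ with $0\le f\le K\jp v^{-m}$. By \eqref{tri2} with $l=0$, the sequence $Yf^n$ is bounded in $L^2_{t,x}H^{-2}$. Lemma \ref{lem:hyp} with $(a,a',\alpha')=(0,2,\frac13)$ gives
\begin{equation}\label{avg}
\norm{\jp{D_x}^{1/9}\jp{D_v}^{-1/3}f^n}_{L^2([0,T]\times\T^3\times\R^3)}\le C .
\end{equation}
The same bound holds for every weak solution.

For $\phi\in C_c^\infty(\R^3)$, the time derivative of $\int f^n\phi\,dv$ is bounded in $L^2_tH^{-1}_x$. By \eqref{avg} and the Aubin--Lions lemma, these averages converge strongly in $L^2_{t,x}$. Hence $f^nf^n_*$ converges weak-$*$ to $ff_*$ in $L^\infty(dt\,dx\,dv\,dv_*)$.

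For a test function $\varphi$, the functions $\int B_n(\varphi'-\varphi)\,d\sigma$ converge pointwise. They are bounded by $C\jp v^{\gamma+2}\jp{v_*}^{\gamma+2}$, which is integrable against $\jp v^{-m}\jp{v_*}^{-m}$. Also $A_n\varphi\to0$ uniformly. So $f$ is a weak solution, and (i) is proved.

The bounds in Propositions \ref{prop:low}, \ref{prop:sm} and \ref{prop:H4} pass to the limit. In particular $f\in\mathscr E_{T_1}$ in cases (a) and (b).

\subsection{Uniqueness in the energy class}
Let $g\in\mathscr E_{T_1}$ be another solution, and enlarge $K$ so that it bounds $g$ too. Put $w=g-f$ and $\psi=\jp v^kw$. Then $Yw=Q(g,w)+Q(w,f)$. By \eqref{tri1} with $l=k$, the identity \eqref{chain} applies to $\psi$.

We add \eqref{coe1} to Lemma \ref{lem:com}. The two collision frequencies differ by a harmless amount:
\[
\int\big(\Phi*(f-g)\big)\psi^2\,dv\le C\norm w_{L^1_\gamma}\norm\psi_{L^2}\norm\psi_{L^2_\gamma}\le C\norm\psi_{L^2}^2,
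\]
because $\norm\psi_{L^2_\gamma}\le C$ at every $(t,x)$. Thus
\begin{equation}\label{diff}
\frac12\frac d{dt}\norm\psi^2_{L^2_{x,v}}+c\norm\psi^2_{L^2_xH^s}\le C\norm\psi^2_{L^2_{x,v}}+\int|\mathcal T|\,dx,
\end{equation}
where $c>0$ as long as $g$ has a lower bound.

\step{Case (b)}
We take $c=0$. By \eqref{T2} and Proposition \ref{prop:H4}, the right side of \eqref{diff} is at most $C\norm\psi_{L^2_{x,v}}^2$. Hence $w=0$.

\step{Case (a)}
By Proposition \ref{prop:low} applied to $g$, we have $c>0$ on some initial interval. Let $\tau$ belong to it, let $L=\gamma+6$, and define
\[
\mathcal F(\tau)=\int_0^\tau\!\!\int_{\T^3}\norm w^2_{H^{-\alpha}_L}\norm f^2_{H^s_\ell}\,dx\,dt .
\]
This is finite because $w$ is bounded in $L^\infty_m$ and $f\in\mathscr E_{T_1}$. From \eqref{diff}, \eqref{T1} and Gronwall's lemma,
\begin{equation}\label{EF}
\sup_{t\le\tau}\norm\psi^2_{L^2_{x,v}}+\int_0^\tau\norm\psi^2_{L^2_xH^s}\,dt\le C\mathcal F(\tau).
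\end{equation}
By \eqref{tri1} with $l=0$, we also have $\int_0^\tau\norm{Yw}^2_{L^2_xH^{-s}}dt\le C\mathcal F(\tau)$. Put $p=M/s$ and $\frac1q=\frac12-\frac1p$. Since $H^{3/p}(\T^3)\subset L^q(\T^3)$, Lemma \ref{lem:time} yields
\begin{equation}\label{gain}
\int_0^\tau\norm w^2_{L^q_xH^{-\alpha}}\,dt\le C\tau^{1+\delta/2}\mathcal F(\tau).
\end{equation}

We now use two interpolation inequalities in $v$, valid because $m$ is large and $k\ge2L$:
\[
\norm f^2_{H^s_\ell}\le C\norm f_{H^M}^{2/p},\qquad\norm w^2_{H^{-\alpha}_L}\le C\norm w_{H^{-\alpha}}\norm\psi_{L^2}.
\]
By the first one and \eqref{smooth}, the norm of $\norm{f(t)}^2_{H^s_\ell}$ in $L^p_x$ is at most $C/t$. We apply H\"older's inequality in $x$ with exponents $p$, $q$ and $2$, and then \eqref{EF} and \eqref{gain}:
\[
\mathcal F(\tau)-\mathcal F(\tau/2)\le\frac C\tau\int_0^\tau\norm w_{L^q_xH^{-\alpha}}\norm\psi_{L^2_{x,v}}\,dt\le C\tau^{\delta/4}\mathcal F(\tau).
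\]
Summing this over $\tau,\tau/2,\tau/4,\dots$ gives $\mathcal F(\tau)\le C\tau^{\delta/4}\mathcal F(\tau)$. So $\mathcal F(\tau)=0$ for small $\tau$, and $w=0$ on $[0,\tau]$ by \eqref{EF}.

Finally, suppose that $f=g$ on $[0,t_0]$ with $t_0<T_1$. Then $g(t_0)=f(t_0)$ satisfies $\boldsymbol{(NV)}$, and $f(t_0+\cdot)$ still satisfies \eqref{smooth}. So the argument can be restarted at $t_0$. This proves (ii).

\subsection{Unconditional uniqueness for mild singularities}
We make no attempt to optimize the numbers. Let
\[
s_0=\tfrac1{40000},\qquad a_1=\tfrac1{120},\qquad\vartheta=\tfrac1{160},\qquad a=\vartheta a_1,
\]
\[
\tfrac1q=\tfrac{11}{24},\qquad\tfrac1r=\tfrac{1-\vartheta}q+\tfrac\vartheta2,\qquad\tfrac1p=\tfrac12-\tfrac1r .
\]
Then $a>2s$ for $s\le s_0$, and $\frac2{9p}\ge a_1$. In this subsection Lebesgue norms are taken in $(x,v)$. For $0<e<1$ we use the weighted Besov norms
\[
[\psi]_{e,j,l}=\norm\psi_{L^j_{-l}}+\sup_{h\in\R^6,\ 0<|h|\le1}|h|^{-e}\norm{\psi(\cdot+h)-\psi}_{L^j_{-l}} .
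\]
Define $\mathcal A_g$ and $\mathcal B_g$ by
\[
(\mathcal A_g\psi,u)=(Q_n(g,u),\psi),\qquad(\mathcal B_g\psi,u)=(Q_n(u,g),\psi).
\]

\begin{lemma}\label{lem:dual}
Let $s\le s_0$, $k\le l\le40k$, $j\in\{2,q\}$ and $|g|\le K\jp v^{-m}$ with $m$ large. Then
\begin{align}
\norm{\mathcal A_g\psi}_{L^j_{-3l}}&\le C[\psi]_{a,j,l},\label{d1}\\
\norm{\mathcal A_g\psi}_{L^2_{-3l}}&\le C\norm g^{2/p}_{L^2_xH^{-1/2}}[\psi]_{a,r,l},\label{d2}\\
\norm{\mathcal B_g\psi}_{L^2_xH^{1/2}_{-3l}}&\le C[\psi]_{a,2,l}.\label{d3}
\end{align}
If moreover $g\ge0$, $n<\infty$, and $-Y\psi=\mathcal A_g\psi+G$ on $[0,\tau]$ with $\tau\le1$ and $\psi(\tau)=0$, then
\begin{equation}\label{d4}
\sup_{t\le\tau}\norm\psi_{L^j_{-l}}\le C\int_0^\tau\norm G_{L^j_{-l}}\,dt .
\end{equation}
\end{lemma}

\begin{proof}
By Appendix \ref{app},
\begin{equation}\label{car3}
\mathcal A_g\psi(v)=\iint\Phi_n(|y|)\,\mathcal C_yg(v)\,\big(\psi(v+\sn y)-\psi(v)\big)\,dy\,d\beta_n,
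\end{equation}
where $\mathcal C_yg(v)=\fint_{\omega\perp y}g(v+\sn y+\cc|y|\omega)\,d\omega$. The difference in \eqref{car3} has norm at most $C\theta^a\jp y^{l+1}[\psi]_{a,j,l}$ in $L^j_{-l}$, and the same is true with $r$ in place of $j$. Note that $\int\theta^ad\beta<\infty$ and $\gamma+1-l\le-4$.

The circle defining $\mathcal C_yg(v)$ lies at distance $|y|$ from $v$. Hence $|\mathcal C_yg(v)|\le C(\jp v/\jp y)^i$ for $0\le i\le m$. Taking $i=2l$ gives \eqref{d1}.

The operator $\mathcal C_y$ is a Fourier multiplier of modulus $|J_0(\cc|y\wedge\eta|)|\le C\jp{y\wedge\eta}^{-1/2}$, where $J_0$ is the Bessel function. Therefore
\begin{equation}\label{circ}
\int\jp y^{-4}\norm{\mathcal C_yg}^2_{L^2}\,dy\le C\norm g^2_{L^2_xH^{-1/2}} .
\end{equation}
For \eqref{d2} we use $|\mathcal C_yg|\le C|\mathcal C_yg|^{2/p}(\jp v/\jp y)^{2l}$, H\"older's inequality with exponents $p$ and $r$, and \eqref{circ}.

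For \eqref{d3} let $u$ be supported in $\jp v\le R$. Then $\jp y\le CR\jp v$ wherever $\mathcal C_yu(v)\neq0$. So we may insert the factor $C(R\jp v/\jp y)^{2l}$ in $(\mathcal B_g\psi,u)=(\mathcal A_u\psi,g)$. Using $|g|\le C\jp v^{-3l}$ and \eqref{circ}, we find
\[
|(\mathcal B_g\psi,u)|\le CR^{2l}\norm u_{L^2_xH^{-1/2}}[\psi]_{a,2,l}.
\]
A dyadic partition of unity in $v$ gives \eqref{d3}.

Finally, if $g\ge0$, convexity gives $j|\psi|^{j-2}\psi\,\mathcal A_g\psi\le\mathcal A_g|\psi|^j$. By \eqref{pt2} with exponent $jl$,
\[
(\mathcal A_g|\psi|^j,\jp v^{-jl})=(Q_n(g,\jp v^{-jl}),|\psi|^j)\le C\norm\psi^j_{L^j_{-l}}.
\]
Gronwall's lemma gives \eqref{d4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(iii)]
Let $f,g$ be weak solutions with the same datum. Put $w=g-f$ and $F=(f+g)/2$, so that $Yw=Q(F,w)+Q(w,F)$.

\step{Step 1 (The dual problem)}
For $h=(h_1,h_2)$ with $|h|\le1$, set
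\[
u^h(t,x,v)=u(t,x+h_1+th_2,v+h_2),\qquad\delta_hu=u^h-u .
\]
These shifts commute with $Y$ and satisfy $(\mathcal A_g\psi)^h=\mathcal A_{g^h}\psi^h$. For $t\le1$ they give equivalent Besov norms. Let $F_n$ be the mollification of $F$ in $(x,v)$ at scale $1/n$, and let $\tau\le1$ lie in the common interval of existence. By \eqref{avg} for $f$ and $g$,
\begin{equation}\label{dF}
\int_0^\tau\norm{\delta_hF_n}^2_{L^2_xH^{-1/2}}\,dt\le C|h|^{2/9},
\end{equation}
with $C$ independent of $n$ and $\tau$.

Given $\phi\in C_c^\infty((0,\tau)\times\T^3\times\R^3)$, we solve
\[
-Y\psi=\mathcal A_{F_n}\psi+\mathcal B_{F_n}\psi+\phi,\qquad\psi(\tau)=0 .
\]
For fixed $n<\infty$, formulas \eqref{car1} and \eqref{car2} show that $Q_n(F_n,\cdot)$ and $Q_n(\cdot,F_n)$ are bounded on $L^2_k$. The same holds with $F_n$ replaced by its derivatives. So $\psi$ exists, and all its derivatives in $(x,v)$ lie in $L^\infty_tL^2_{-k}$. In particular
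\[
\mathcal G=\sup_{t\le\tau}\big(\norm\psi_{L^2_{-k}}+\norm\psi_{L^q_{-12k}}+[\psi]_{a_1,2,40k}\big)<\infty .
\]
H\"older's inequality with parameter $\vartheta$ gives
\begin{equation}\label{intG}
[\psi]_{a,2,5k/4}+[\psi]_{a,r,13k}\le C\mathcal G .
\end{equation}

\step{Step 2 (A uniform bound)}
We show that $\mathcal G\le\mathcal R$, where $\mathcal R$ stands for any quantity of the form $C\tau^{1/2}\mathcal G+C_\phi$ with constants independent of $n$ and $\tau$.

First we test the equation with $\tilde w=\jp v^{-2k}\psi$. The operators $\mathcal A_{F_n}$ and $\mathcal B_{F_n}$ produce
\[
\big(Q_n(F_n,\tilde w)+Q_n(\tilde w,F_n),\ \jp v^{2k}\tilde w\big).
\]
We apply \eqref{coe1} with $c=0$, and Lemma \ref{lem:com} with \eqref{T3} and an exponent in $(2s,a)$. The integrals containing $\Phi_n*F_n$ cancel. By \eqref{intG}, the remainder is at most $C\mathcal G\norm\psi_{L^2_{-k}}$. Hence $\norm\psi_{L^2_{-k}}\le\mathcal R$.

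Next write $\psi=\psi_0+\psi_1$, where $-Y\psi_0=\mathcal B_{F_n}\psi+\phi$ and $\psi_0(\tau)=0$. By \eqref{d3} and \eqref{intG}, the source has norm at most $\mathcal R$ in $L^2_{t,x}H^{1/3}_{-4k}$. We integrate along the characteristics as in \eqref{char}. We use the Cauchy--Schwarz inequality and the elementary bound
\[
\jp{(\xi,\eta)}^{2/3}\int_0^1\jp{\eta-\varsigma\xi}^{-2/3}d\varsigma\le C .
\]
This gives $\norm{\jp v^{-4k}\psi_0(t)}_{H^{1/3}_{x,v}}\le\mathcal R$. In dimension six, $H^{1/3}$ embeds in $B^{1/12}_{q,\infty}$. Also $a+a_1<\frac13$. Therefore
\begin{equation}\label{psi0}
[\psi_0]_{a,q,4k}+[\psi_0]_{a_1,2,4k}+|h|^{-a_1}[\delta_h\psi_0]_{a,2,4k}\le\mathcal R .
\end{equation}

The second part solves $-Y\psi_1=\mathcal A_{F_n}\psi_1+\mathcal A_{F_n}\psi_0$. By \eqref{d4}, \eqref{d1} and \eqref{psi0}, we get $\norm{\psi_1}_{L^j_{-12k}}\le\mathcal R$ for $j=2$ and $j=q$. Its differences solve
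\[
-Y\delta_h\psi_1=\mathcal A_{F_n^h}\delta_h\psi_1+\mathcal A_{F_n^h}\delta_h\psi_0+\mathcal A_{\delta_hF_n}\psi .
\]
The second term on the right has norm at most $|h|^{a_1}\mathcal R$ in $L^2_{-12k}$, by \eqref{d1} and \eqref{psi0}. For the third, \eqref{d2}, \eqref{intG} and \eqref{dF} give
\[
\int_0^\tau\norm{\mathcal A_{\delta_hF_n}\psi}_{L^2_{-39k}}\,dt\le C\tau^{1-1/p}|h|^{2/(9p)}\mathcal G\le|h|^{a_1}\mathcal R .
\]
Now \eqref{d4} yields $\norm{\delta_h\psi_1}_{L^2_{-40k}}\le|h|^{a_1}\mathcal R$. Altogether $\mathcal G\le C\tau^{1/2}\mathcal G+C_\phi$. We fix $\tau$ with $C\tau^{1/2}\le\frac12$. Then $\mathcal G\le2C_\phi$ for all large $n$.

\step{Step 3 (Conclusion)}
Since $w$ decays fast, $\psi$ may be used as a test function in the equation for $w$. We obtain
\[
\int_0^\tau(w,\phi)\,dt=\int_0^\tau\big(Q(F,w)+Q(w,F)-Q_n(F_n,w)-Q_n(w,F_n),\ \psi\big)\,dt .
\]
The right side tends to zero as $n\to\infty$, because $[\psi]_{a_1,2,40k}$ is bounded. Indeed, the terms containing $Q-Q_n$ are estimated as in the proof of \eqref{d1}, with the factor
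\[
\iint\theta^a\jp y^{1-40k}\big(|y|^\gamma d\beta-\Phi_n(|y|)\,d\beta_n\big)\,dy,
\]
which tends to zero. The terms containing $F-F_n$ tend to zero by \eqref{tri2}, since $F_n\to F$ in $L^2$ with the required weight.

As $\phi$ is arbitrary, $w=0$ on $[0,\tau]$. The length $\tau$ depends only on $K$ and on the constant in \eqref{avg}. Finitely many repetitions of the argument therefore cover the common interval of existence.
\end{proof}

\appendix

\section{Change of variables}\label{app}

Use polar coordinates centered at $u$. The operator $\M^u_{p,q}$ dilates the radius by $\varrho$ and averages over a circle at a fixed angular distance on the sphere. This spherical average is a symmetric Markov operator on $L^2(\mathbb S^2)$, and \eqref{adj} follows.

Let $z=v-v_*$ and write $\sigma=\cos\theta\,z/|z|+\sin\theta\,\omega$. Then $b\,d\sigma$ is the product of $d\beta$ and the normalized measure on the circle, and
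\[
v'=v_*+\cc^2z+\cc\sn|z|\omega=v+\sn^2(v_*-v)+\cc\sn|z|\omega .
\]
The first expression gives \eqref{weak}. Taking the adjoint in $v$, with $\varrho=\cc$, gives \eqref{car1}. The second expression shows that the mean of $\psi'$ is $\M^v_{\sn^2,\cc\sn}\psi(v_*)$. Taking the adjoint in $v_*$, with $\varrho=\sn$, gives \eqref{car2}.

Finally, $v'=v+\sn y$ with $y=\sn(v_*-v)+\cc|z|\omega$ and $|y|=|z|$. The operator $\M^v_{\sn,\cc}$ has $\varrho=1$, so it is symmetric, and $\M^v_{\sn,\cc}g(v+y)=\mathcal C_yg(v)$. This gives \eqref{car3}.

\end{document}
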